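\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\St}[2]{\ensuremath{\textsc{Steinitz}_{#1\to #2}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\title{The Steinitz Problem for the Torus is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-hard to decide whether a polyhedral map on the torus can be realized in $\R^3$ with flat convex faces. The same holds in every positive genus. Thus, unless $\mathrm{P}=\mathrm{NP}$, Steinitz's theorem has no efficiently checkable analogue beyond the sphere. More generally, we consider every compact surface $S$ and every dimension $d\ge3$. The answer is always yes if $S$ embeds in the sphere, it is always no if $S$ does not embed in $\R^d$, and in all other cases the problem is NP-hard.
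\end{abstract}

\section{Introduction}

Which combinatorial surfaces are the surfaces of polyhedra? A \emph{polyhedral map} is a decomposition of a surface into polygons, any two of which share at most a vertex or an edge. A \emph{realization} builds the map in Euclidean space from flat convex polygons, without self-intersections. Formal definitions are in Section~\ref{sec:def}. In 1922, Steinitz~\cite{Steinitz} proved that every polyhedral map on the sphere has a realization in $\R^3$, even as the boundary of a convex polytope. For other surfaces, the question is known as the realization problem~\cite{ZieglerGenus}. It is the surface case of the general embeddability problem in the Handbook of Discrete and Computational Geometry~\cite[Problem~20.1.1]{Handbook}. No generalization of Steinitz's theorem to higher genus has been found; see~\cite{Arseneva}.

On the \textbf{torus}, both answers occur. If all vertices have degree three, there is no realization~\cite[Exercise~11.1.7]{Grunbaum}. If all faces are triangles, there always is one. This was conjectured by Gr\"unbaum and by Duke, and proved by Archdeacon, Bonnington, and Ellis-Monaghan~\cite{ABE}. For general maps, necessary conditions are known, such as that of Betke and Gritzmann~\cite{BG}. On other surfaces, even triangulations may fail to be realizable in $\R^3$. This happens on the M\"obius strip~\cite{Brehm} and in every genus $g\ge5$~\cite{BGO,Schewe}. Every triangulated projective plane is realizable in $\R^4$~\cite{BS}.

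The \textbf{algorithmic complexity} of such a problem indicates whether a useful characterization can exist. Richter-Gebert~\cite{RG} showed that recognizing the face lattices of $4$-polytopes is complete for the existential theory of the reals, \ER. Abrahamsen, Kleist, and Miltzow~\cite{AKM} proved the same for the geometric embeddability of simplicial $k$-complexes in $\R^d$, where $d\ge 3$ and $k\in\{d-1,d\}$. Brehm announced a universality theorem for polyhedral surfaces, and Ziegler~\cite{ZieglerRational} describes part of his construction.

In both constructions of two-dimensional complexes, the topology grows with the instance. The complexes in~\cite{AKM} are not manifolds and contain a sphere for each pseudoline of an arrangement. Brehm glues in several tori for each collinear triple of a point configuration. These results therefore leave room for a Steinitz theorem on each \textbf{fixed surface}. Graph embeddings behave in just this way: computing the genus is NP-hard~\cite{Thomassen}, while embeddability in a fixed surface can be tested in linear time~\cite{Mohar}.

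\paragraph{Our Results.}
We show that a single handle or crosscap already makes the problem hard. For a surface $S$, let \St{S}{d} be the problem of deciding whether a given polyhedral map on $S$ has a realization in $\R^d$. We call $S$ \emph{planar} if it embeds in the sphere.

\begin{theorem}\label{thm:main}
Let $S$ be a compact connected surface, with or without boundary, and let $d\ge3$. If $S$ is planar, then every instance of \St{S}{d} is a yes-instance. If $S$ is closed and non-orientable and $d=3$, then every instance is a no-instance. In all other cases, \St{S}{d} is NP-hard.
\end{theorem}

\begin{table}[htb]
\centering
\caption{The complexity of \St{S}{d}. The bold entries are new.}
\medskip
\begin{tabular}{l|cc}
surface $S$ & $d=3$ & $d\ge4$\\\hline
planar & always yes & always yes\\
orientable of genus $g\ge1$ & \textbf{NP-hard} & \textbf{NP-hard}\\
non-orientable with boundary & \textbf{NP-hard} & \textbf{NP-hard}\\
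non-orientable and closed & always no & \textbf{NP-hard}
\end{tabular}
\end{table}

To our knowledge, hardness was not known for any fixed surface. It also does not depend on the exact notion of realization. Some authors require realizations to be \emph{proper}, which means that adjacent faces are never coplanar. One may also let faces pass through each other, in which case we speak of a \emph{placement}.

\begin{theorem}\label{thm:reduction}
For every non-planar surface $S$, there is a polynomial-time algorithm that turns a 3-CNF formula $\Phi$ into a polyhedral map $M$ on $S$, all of whose faces have at most $24$ sides, such that the following holds.
\begin{enumerate}[i)]
\item If $\Phi$ is satisfiable, then $M$ has a proper realization in $\R^3$, or in $\R^4$ if $S$ is closed and non-orientable.
\item If $\Phi$ is not satisfiable, then $M$ has neither a realization nor a proper placement in any $\R^d$.
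\end{enumerate}
\end{theorem}

In particular, it is NP-hard to decide whether a toroidal map is realizable in any dimension at all. Theorem~\ref{thm:reduction} also limits what necessary conditions can achieve.

\begin{cor}
Unless $\mathrm{NP}=\mathrm{coNP}$, no system of obstructions that have polynomial size and can be verified in polynomial time characterizes the non-realizable maps on the torus.
\end{cor}

\paragraph{Outline and techniques.}
Every edge of a polyhedron is convex, reflex, or flat. We call this information the \emph{fold} of the edge. The three edges at a vertex of degree three have the same fold, which is the classical reason why cubic tori are not realizable. Paths of such vertices serve as wires.

The main new ingredient is the \emph{switch}. One wire passes through it, and two further wires end in it from opposite sides. We show that at least one of these two must have the same fold as the passing wire. Otherwise, the boundary of a certain convex face would turn by more than $2\pi$. From switches we build a planar network with two poles whose folds can differ exactly if $\Phi$ is satisfiable.

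We start from a fixed polyhedral torus and insert a copy of the network between any two consecutive edges at each vertex. If $\Phi$ is not satisfiable, then all original edges have the same fold, and an angle count gives a contradiction. If $\Phi$ is satisfiable, then we realize the inserted parts as graphs of piecewise linear functions. For this we use Maxwell's correspondence between liftings and equilibrium stresses~\cite{Maxwell,RG}.

\subsection{Satisfiability and the Existential Theory of the Reals}\label{sec:sat}

We reduce from \textsc{Planar Monotone Rectilinear 3-SAT}, which de Berg and Khosravi~\cite{dBK} proved NP-complete. An instance is a CNF formula in which each clause has at most three literals, either all positive or all negative. It comes with a crossing-free drawing. The variables are disjoint segments on the horizontal axis. Each clause is a horizontal \emph{bar} that is joined to its variables by vertical \emph{legs}. Positive clauses lie above the axis and negative clauses below. By doubling legs, we may assume that every clause has exactly three legs, and that all legs have distinct feet. From now on, $\Phi$ has this form.

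The problem \St{S}{d} lies in \ER, because given real vertex coordinates can be verified in polynomial time on a real RAM, as in~\cite{AKM}. We do not prove \ER-hardness or membership in NP.

\subsection{Definitions}\label{sec:def}

\paragraph{Polyhedral maps.}
A \emph{surface} is a compact connected $2$-manifold, possibly with boundary. A \emph{polyhedral map} on it is a decomposition into finitely many closed disks, the \emph{faces}, which are bounded by cycles of a simple graph. Two distinct faces must be disjoint or meet in exactly one vertex or one edge. They are \emph{adjacent} if they share an edge. A map is given by the list of its face cycles. An interior vertex of degree three is \emph{cubic}.

\paragraph{Placements and realizations.}
A \emph{placement} in $\R^d$ assigns a point to each vertex, subject to two conditions. The vertices of each face, in their cyclic order, are the corners of a plane convex polygon, with all angles less than $\pi$. The polygons of adjacent faces meet only in their common edge. A placement is a \emph{realization} if any two polygons meet only in the vertex or edge that their faces share, if there is one. It is \emph{proper} if no two adjacent faces are coplanar.

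\paragraph{Folds.}
Consider a placement of an oriented part of a map. Let $e=pq$ be an edge with the face $A$ on its left and the face $B$ on its right. If $A$ and $B$ are coplanar, the \emph{fold} of $e$ is the symbol \emph{flat}. Otherwise, the fold is the three-dimensional affine space $E$ spanned by $A\cup B$, oriented by the affine basis $(p,q,a,b)$, where $a\in A\setminus e$ and $b\in B\setminus e$. By convexity, the choice of $a$ and $b$ is irrelevant. So is the direction of $e$, as $(q,p,b,a)$ is an even permutation of $(p,q,a,b)$. Reversing the orientation of the map turns $E$ into the oppositely oriented space $-E$. In $\R^3$, the possible folds correspond to convex, reflex, and flat edges.

For a face $A$ in an oriented three-dimensional space $E$, let $[A]$ be an affine function on $E$ that vanishes on $A$, chosen so that $[A](z)>0$ if three consecutive corners of $A$, followed by $z$, form a positive basis. The definition of folds gives the following rule for adjacent faces $A,B\subset E$ with common edge $e$.
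\begin{equation}\label{eq:side}
\text{On $B\setminus e$, the function $[A]$ is positive, zero, or negative if $e$ has fold $E$, flat, or $-E$.}
\end{equation}

\subsection{Pitfalls}

By Steinitz's theorem, a gadget that is a disk can always be realized, and with equal folds on all edges. Hence no such gadget can express a negation. All inequality between folds has to come from the one handle. The two folds that represent true and false must then be carried to all clauses by wires, and these wires cut the surface into pieces. We therefore need a constraint that acts across a wire.

The obvious candidate is a vertex of degree four, at which some pair of opposite edges has equal folds in any realization in $\R^3$. As a planar Boolean constraint, however, this belongs to a class that is solvable in polynomial time by matching techniques~\cite{DK,KKR}. What we need is a vertex of degree four that cannot be a saddle. A saddle is the case in which the vertex cannot be cut off by a plane, so we replace the vertex by a convex cap. One cap is not enough, since the surface can fold back underneath it. The switch therefore has two caps, and we prove that the surface cannot fold back under both.

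\section{The Proof}

The proof has four parts.
\begin{enumerate}[a)]
\setlength\itemsep{0pt}
\item The trivial cases (Section~\ref{sec:trivial}: Lemma~\ref{lem:trivial}).
\item Encoding $\Phi$ in a planar network (Section~\ref{sec:networks}: Lemma~\ref{lem:network}).
\item Hardness for the torus (Section~\ref{sec:torus}: Theorem~\ref{thm:torus}).
\item All other non-planar surfaces (Section~\ref{sec:other}: Lemmas~\ref{lem:orientable} and~\ref{lem:nonorientable}).
\end{enumerate}
Parts b) to d) prove Theorem~\ref{thm:reduction}. Together with part a), this gives Theorem~\ref{thm:main}.

\subsection{The trivial cases}\label{sec:trivial}

A closed non-orientable surface does not embed in $\R^3$, even topologically. The other trivial case follows from Steinitz's theorem.

\begin{lemma}\label{lem:trivial}
Every polyhedral map on a planar surface has a proper realization in $\R^3$.
\end{lemma}
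\begin{proof}
Close each boundary cycle by a cone of triangles with a new apex. If an old face contains both ends of a boundary edge, then it contains that edge, by the intersection condition. Hence the result is a polyhedral map on the sphere. Realize it as a convex polytope and delete the cones.
\end{proof}

\subsection{Networks}\label{sec:networks}

A \emph{network} is a plane graph with two kinds of nodes. A \emph{junction} has degree at most three. A \emph{switch} has degree four. Two opposite edges of a switch form its \emph{ridge}, and the other two are its \emph{sides}. A labeling of the edges, with labels from any set, is \emph{valid} if
\begin{itemize}
\setlength\itemsep{0pt}
\item all edges at a junction have the same label, and
\item at every switch, both ridge edges and at least one side have the same label.
\end{itemize}

\begin{lemma}\label{lem:network}
Given $\Phi$, we can compute in polynomial time a network $N$ with two junctions of degree one on its outer face, the \emph{poles}, such that the following holds.
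\begin{enumerate}[i)]
\setlength\itemsep{0pt}
\item If some valid labeling gives different labels to the edges at the poles, then $\Phi$ is satisfiable.
\item If $\Phi$ is satisfiable, then any labels $\pm1$ on these two edges extend to a valid labeling by $\pm1$.
\end{enumerate}
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.9,font=\small]
\draw (-3,0)--(-3,1.5)--(3,1.5)--(3,0);
\draw[very thick] (0,0)--(0,2) (-1.5,.8)--(-1.5,2.2) (1.5,.8)--(1.5,2.2);
\foreach \s in {-1.5,0,1.5} \draw[fill=white] (\s,1.5) circle (3pt);
\fill (0,2) circle (2pt);
\node[below] at (-3,0) {$x_1$}; \node[below] at (0,0) {$x_2$}; \node[below] at (3,0) {$x_3$};
\node[above] at (-.75,1.5) {$a$}; \node[above] at (.75,1.5) {$b$};
\node[below left] at (-1.5,1.5) {$\sigma_1$}; \node[below left] at (0,1.5) {$\sigma_2$};
\node[below right] at (1.5,1.5) {$\sigma_3$};
\end{tikzpicture}
\caption{A positive clause. The ridges of the three switches are thick.}\label{fig:clause}
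\end{figure}

\begin{proof}
We modify the drawing of $\Phi$. The feet of the legs become junctions, so that each variable is a path of junctions. On the bar of a clause with legs $x_1,x_2,x_3$, we place three switches $\sigma_1,\sigma_2,\sigma_3$ with vertical ridges, joined by edges $a$ and $b$; see Figure~\ref{fig:clause}. The sides of $\sigma_1$ are $x_1$ and $a$, those of $\sigma_2$ are $a$ and $b$, and those of $\sigma_3$ are $b$ and $x_3$. The ridge of $\sigma_2$ consists of $x_2$ and an edge to a junction of degree one. The ridges of $\sigma_1$ and $\sigma_3$ have loose ends for now.

The bars and legs cut the open upper half-plane into regions. One is unbounded, and each of the others lies directly below one half of a bar. In each region, we join all loose ends by a tree of junctions. The tree in the unbounded region also gets the first pole as a leaf. We do the same in the lower half-plane with the second pole.

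Consider a valid labeling with labels $\top\ne\bot$ at the two poles. In the upper half-plane, the tree of each bounded region is joined through a ridge to the tree of a region that is unbounded or lies below a higher bar. By induction, all these trees have label $\top$. If the legs $x_1$ and $x_3$ of a positive clause do not have label $\top$, then $a$ and $b$ do, and hence so does $x_2$. Thus every positive clause contains a variable with label $\top$. Likewise, every negative clause contains a variable with label $\bot$. Setting exactly the variables with label $\top$ to true satisfies $\Phi$.

For ii), equal labels extend to a constant labeling. If the labels differ, take a satisfying assignment. The true variables and the upper trees get the label of the first pole. The false variables and the lower trees get the label of the second. Consider a clause whose adjacent trees have label $t$. If $x_2$ has label $t$, we label $(a,b)$ by $(t,t)$. Otherwise $x_1$ or $x_3$ has label $t$, and we use $(-t,t)$ or $(t,-t)$, respectively. This labeling is valid.
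\end{proof}

\subsection{Hardness for the torus}\label{sec:torus}

\begin{theorem}\label{thm:torus}
Theorem~\ref{thm:reduction} holds when $S$ is the torus.
\end{theorem}

The proof takes up this section. Table~\ref{tab:glossary} lists the notation. Since we reuse the construction later, we describe it for any fixed map $P$ with a proper realization in $\R^3$ that has rational coordinates. An interior vertex $o$ of $P$ is \emph{tame} if, in suitable rational affine coordinates centered at $o$, the surface coincides near $o$ with the graph of a function $\psi_0\colon\R^2\to\R$. The edges at $o$ then project to rays $R_1,\dots,R_k$. We take $\psi_0$ to be linear on each of the $k$ sectors between them, all of which have angles less than $\pi$. We fix a set $O$ of tame vertices.

For the torus, we use the surface
\[
P=\bigl\{(X,Y,Z)\in\R^3:\ \bigl|\,|X|+|Y|-2\,\bigr|+|Z|=1\bigr\}.
\]
It is a proper realization of the $4\times4$ toroidal grid, with $16$ vertices and $16$ trapezoids. Up to symmetry, its vertices are $(3,0,0)$, $(1,0,0)$, and $(2,0,1)$. Near these points, it is given by
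\[
X=3-|Y|-|Z|,\qquad X=1-|Y|+|Z|,\qquad Z=1-\bigl|X+|Y|-2\bigr|,
\]
respectively. So all vertices are tame, and we let $O$ consist of all of them.

\paragraph{Construction of the map.}
We carry out five steps for each $o\in O$. The first two take place in the plane of the rays $R_1,\dots,R_k$. Choose a point $v_i\ne o$ on each ray $R_i$, and let $\Pi$ be the star-shaped polygon $v_1\dots v_k$. From now on, $R_i$ denotes only the part of the ray beyond $v_i$.
\medskip

\textbf{In the first step}, we draw the \emph{skeleton}. Arrange $k$ copies of $N$ in a ring inside $\Pi$. For each $i$, identify the second pole of copy $i-1$ with the first pole of copy $i$, and join this junction to $v_i$ by an edge.

Replace each switch by a small similar copy of the following tree; see Figure~\ref{fig:switch}(a). It has two \emph{centers} $(0,\pm1)$ and six \emph{terminals} $(0,\pm2)$ and $(\pm1,\pm1)$. The centers are joined by the \emph{inner edge}. Each center is joined to the nearest three terminals by its vertical \emph{outer edge} and its horizontal \emph{left} and \emph{right edges}. The ridge of the switch is attached to $(0,\pm2)$. One side is split at a new junction into two edges that end at $(-1,\pm1)$. The other side is attached to $(1,\pm1)$ in the same way.

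The edges of the network, including those created by splitting, are the \emph{wires}. We count the points $v_i$ as terminals, too. The \emph{incoming edge} of a terminal is its edge in the tree, or the ray $R_i$ in the case of $v_i$. We draw the wires as non-crossing polygonal paths that, apart from their ends, lie in the interior of $\Pi$ and avoid the convex hulls of the trees. At a terminal, the wire starts by prolonging the incoming edge.

We give each wire at least one bend. Take affine coordinates $(\xi,\zeta)$ in which the two segments at this bend join $(0,0)$ to $(1,0)$ and to $(0,1)$. The affine functions
\[
\ell_1=1-2\xi-2\zeta,\qquad \ell_2=1-3\xi-4\zeta,\qquad \ell_3=1-4\xi-3\zeta
\]
are linearly independent. Their zero lines cross the two segments in six distinct points, the \emph{control points} of the wire. The skeleton consists of the rays, the trees, and the wires. Its vertices are the centers, terminals, junctions, bends, and control points.
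\medskip

\begin{figure}[htb]
\centering
\begin{tikzpicture}[font=\small]
\draw[fill=black!10,draw=black!45] (-.25,2.25)--(-1.25,1.25)--(-1,1)--(-1.25,.75)--(-1.25,-.75)--(-1,-1)--(-1.25,-1.25)--(-.25,-2.25)--(0,-2)--(.25,-2.25)--(1.25,-1.25)--(1,-1)--(1.25,-.75)--(1.25,.75)--(1,1)--(1.25,1.25)--(.25,2.25)--(0,2)--cycle;
\draw[very thick] (0,-2)--(0,2) (-1,1)--(1,1) (-1,-1)--(1,-1);
\draw[dashed] (0,2)--(0,2.7) (0,-2)--(0,-2.7) (1,1)--(1.9,1) (1,-1)--(1.9,-1) (-1,1)--(-1.9,1) (-1,-1)--(-1.9,-1);
\foreach \i/\j in {0/2,0/-2,1/1,1/-1,-1/1,-1/-1} \fill (\i,\j) circle (2pt);
\draw[fill=white] (0,1) circle (3pt) (0,-1) circle (3pt);
\node at (-.6,0) {$F$}; \node at (.6,0) {$G$};
\node at (0,-3.1) {(a)};
\begin{scope}[xshift=7cm,scale=1.15]
\draw (0,1.6)--(1.8,0)--(0,-1.6)--(-1.8,0)--cycle;
\draw (2.6,0)--(1.8,0)--(.6,.15) (-2.6,0)--(-1.8,0)--(-.6,-.15);
\draw[very thick] (0,2.3)--(0,1.6)--(.9,.8)--(.6,.15)--(-.6,-.15)--(-.9,-.8)--(0,-1.6)--(0,-2.3);
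\foreach \i/\j in {0/2.3,0/1.6,1.8/0,0/-1.6,-1.8/0,.9/.8,-.9/-.8,.6/.15,-.6/-.15} \fill (\i,\j) circle (1.6pt);
\node[right] at (0,2.3) {$u'$}; \node[above right] at (0,1.55) {$u$};
\node[above right] at (.9,.8) {$u_1$}; \node[above right] at (1.8,0) {$x$};
\node[below left] at (0,-1.55) {$w$}; \node[below left] at (-.9,-.8) {$w_1$};
\node[above left] at (-1.8,0) {$y$};
\node[below] at (.6,.15) {$\alpha$}; \node[above] at (-.6,-.15) {$\beta$};
\node at (-.1,.7) {$H$}; \node at (.1,-.7) {$H'$};
\node at (1.08,.33) {$J$}; \node at (-1.08,-.33) {$J'$};
\node at (-1.6,1.4) {$F$}; \node at (1.7,1.5) {$G$};
\node at (-1.7,-1.5) {$F'$}; \node at (1.6,-1.4) {$G'$};
\node at (0,-2.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The tree of a switch and its six cells. The centers are white and the wires are dashed. (b) The cap that replaces the lower center. The upper cap is its mirror image.}\label{fig:switch}
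\end{figure}

\textbf{In the second step}, we thicken the skeleton. At every skeleton vertex $p$ except the centers, we attach \emph{whiskers}. These are segments from $p$ to a \emph{tip} $p+\eta m$, for certain direction vectors $m$ and one small $\eta>0$.
\begin{itemize}
\item A terminal gets two whiskers, one on each side of its wire and at an acute angle to it. At a switch, their directions have the form $(\pm1,\pm1)$. At $v_i$, they point into the interiors of the triangles $ov_iv_{i-1}$ and $ov_iv_{i+1}$.
\item Every other such vertex gets at most six whiskers, none along the skeleton. Their directions positively span the plane, and each angle between consecutive skeleton edges contains one. At a control point on the line $\ell_j=0$, two of them have directions $m$ and $-m$ along this line.
\end{itemize}

Two whiskers that are consecutive along one side of the skeleton bound a \emph{cell}, together with the part of the skeleton between them and the segment between their tips. Each cell is a triangle at a vertex, a thin quadrilateral along a segment of a wire, or one of the four pentagons and two hexagons in Figure~\ref{fig:switch}(a). In addition, each sector contains an unbounded \emph{outer cell}. It is bounded by $R_i$ and $R_{i+1}$, their two whiskers in the sector, and the segment between the tips.

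At every skeleton vertex, all angles between consecutive edges and whiskers are less than $\pi$. Hence, for small $\eta$, all cells are strictly convex and their interiors are disjoint. We triangulate the rest of the plane, using the tips as vertices, and call these triangles the \emph{filler}. This gives a face-to-face subdivision $D$ of the plane into convex regions.
\medskip

\textbf{In the third step}, we replace a small neighborhood of $o$ in $P$ by $D$. Each face of $P$ at $o$ loses its corner and takes the place of an outer cell. Each edge at $o$ now ends at a point $v_i$. We call the modified faces and edges of $P$ the \emph{base faces} and \emph{base edges}. Let $M_0$ be the map obtained by doing this for all $o\in O$.
\medskip

\textbf{In the fourth step}, we remove the skeleton vertices. Each one that is not a center is \emph{truncated}. That is, it is replaced by a new face that has one cubic vertex on each incident edge and whisker.

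Each center is replaced by a \emph{cap}; see Figure~\ref{fig:switch}(b). Its inner, right, outer, and left edges now end at new vertices $u$, $x$, $w$, and $y$, respectively. With four more vertices $u_1,w_1,\alpha,\beta$, the cap consists of the faces
\[
H=(y,u,u_1,\alpha,\beta),\quad J=(u_1,x,\alpha),\quad H'=(x,w,w_1,\beta,\alpha),\quad J'=(w_1,y,\beta).
\]
We call the surrounding faces $F,G,G',F'$. They contain the paths $yu$, $uu_1x$, $xw$, and $ww_1y$, respectively. The two caps of a switch have the same faces $F$ and $G$.
\medskip

\textbf{In the fifth step}, we subdivide each filler triangle into three triangles at a new interior vertex. The result is the map $M$.
\medskip

The map $M_0$ is polyhedral, because $P$ is polyhedral and $D$ is a face-to-face convex subdivision. The last two steps preserve the intersection condition. For a cap, this can be read off from Figure~\ref{fig:switch}(b). Each corner of a face of $P$ is replaced by at most six vertices, and all faces other than base faces have at most $12$ sides. So if $P$ consists of triangles and quadrilaterals, then every face of $M$ has at most $24$ sides.

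\paragraph{Time Complexity.}
The polyhedron $P$ is fixed. The network has maximum degree four, so a drawing as in the first step, on a grid of polynomial size, can be computed in polynomial time. The requirements on $\eta$ are sign conditions on polynomially many polynomials in $\eta$, of bounded degree and with coefficients of polynomial bit size. Hence a suitable $\eta$ is found by polynomially many halvings. Triangulating the filler and the remaining steps also take polynomial time.

\paragraph{Correctness I: Satisfiability implies Realizability.}
Suppose that $\Phi$ is satisfiable. We first lift the subdivision $D$ to $\R^3$.

Let $\psi$ be a continuous function that is affine on each cell. Consider a skeleton edge or whisker $e$ that leaves a vertex $p$ with edge vector $m_e$. For a ray, $m_e$ is any vector in its direction. The affine functions on the two sides of $e$ satisfy
\begin{equation}\label{eq:jump}
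\psi_{\mathrm{left}}(z)-\psi_{\mathrm{right}}(z)=\omega_e\det(m_e,\,z-p)
\end{equation}
for some number $\omega_e$, the \emph{stress} of $e$. For a bounded edge, both ends give the same stress. The function $\psi$ is convex across $e$ if $\omega_e>0$, and concave if $\omega_e<0$. Conversely, the jumps prescribed by given stresses sum to zero around $p$ exactly if $\sum_{e\ni p}\omega_em_e=0$. In this case, $p$ is in \emph{equilibrium}.

The function $\psi_0$ determines stresses on the rays. They are non-zero because $P$ is proper. By Lemma~\ref{lem:network}, the wires have a valid labeling by $\pm1$ in which the label at $v_i$ is the sign of the stress of $R_i$. We give the edges in the tree of a switch the labels of the corresponding wires, and each whisker the label of the wires at its vertex.

\begin{claim}\label{clm:stress}
The centers can be moved, keeping all cells strictly convex, so that the stresses on the rays extend to non-zero stresses on all skeleton edges and whiskers with the following properties. Their signs are the labels, and every skeleton vertex is in equilibrium.
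\end{claim}
\begin{proof}
Consider a switch with ridge label $t$, left label $l$, and right label $r$. Move its centers to $(\delta,\pm1)$, where $\delta=(r-l)/(4t)$. Since $|\delta|\le1/2$, its six cells remain strictly convex, and their union does not change. Give the outer edges stress $4t$, the inner edge $2t$, the left edges $l/(1+\delta)$, and the right edges $r/(1-\delta)$. The upper center is in equilibrium, as
\[
4t\,(-\delta,1)+2t\,(0,-2)+l\,(-1,0)+r\,(1,0)=0.
\]
By symmetry, so is the lower center.

Give each segment of a wire with label $t$ the stress $t\eps$, for a small $\eps>0$. At a terminal, the prolongation of the incoming edge lies in the interior of the cone spanned by the two whiskers. This remains true after the move, since $|\delta|<1$. For small $\eps$, the two whiskers can thus be given stresses of sign $t$ that restore equilibrium. At the remaining vertices, the whiskers positively span the plane. So every vector is a combination of them with positive coefficients, and equilibrium can be restored there, too.
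\end{proof}

The cells surround holes, so equilibrium alone does not yield a lifting. The control points make up for this.

\begin{claim}\label{clm:lift}
There is a continuous function $\psi\colon\R^2\to\R$ that is affine on each region of $D$, equals $\psi_0$ on the outer cells, and has non-zero stresses whose signs are the labels.
\end{claim}
\begin{proof}
Direct each wire. Cut the skeleton at the last control point of each wire, and cut the union of the cells along the two opposite whiskers at this point. Each piece of the skeleton is now a tree that contains one junction, one switch, or one ray.

We assign affine functions to the cells by traversing these trees. In a tree with a ray, we start with $\psi_0$ on the two adjacent outer cells. In any other tree, we start with two functions that satisfy~\eqref{eq:jump} across one of its edges. When we reach a vertex, only the two cells along the edge of arrival have been assigned. Equation~\eqref{eq:jump} determines the functions on the other cells at this vertex, and equilibrium makes them consistent. At a cut, we assign only the cells on the side of arrival.

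Now~\eqref{eq:jump} holds everywhere, except possibly across the cuts. At the cut of a wire, it fails by some affine function $\Delta$. This function is the same for both cut whiskers, because the control point is in equilibrium.

Consider a control point of this wire on the line $\ell_j=0$. Increase the absolute values of the stresses on its two opposite whiskers by the same amount. This preserves signs and equilibrium. It changes the jump across these whiskers, in the direction of the wire, by a multiple of $\ell_j$. If the wire has label $t$, this multiple has sign $t$ where the wire enters the half-plane $\ell_j>0$, and sign $-t$ where it leaves. We add this multiple to the functions on all cells between the control point and the cut, if there are any. Then~\eqref{eq:jump} again holds away from the cuts, the error $\Delta$ has changed by this multiple, and no other cut is affected.

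For each $j$, the wire enters the half-plane at one control point and leaves it at another. So we can change $\Delta$ by any linear combination of $\ell_1,\ell_2,\ell_3$. These form a basis of the affine functions, so we can achieve $\Delta=0$. We do this for all wires, and then interpolate linearly on the filler.
\end{proof}

The graph of $\psi$ has convex faces and agrees with the graph of $\psi_0$ outside a bounded set. The graph of $\psi_0$ is a cone with apex $o$, so it is invariant under scaling about $o$. We may therefore shrink the modified part into a ball around $o$ in which $P$ coincides with this cone. Choosing disjoint balls for the vertices in $O$, we obtain a realization of $M_0$.

\begin{claim}\label{clm:yes}
The map $M$ has a proper realization in $\R^3$.
\end{claim}
\begin{proof}
We perform the fourth step geometrically, inside small disjoint balls around the skeleton vertices. At a vertex that is not a center, all stresses have the same sign. So the surface locally bounds a convex cone, whose facets are the incident faces. These have angles less than $\pi$, so the cone is pointed. We cut off its apex with a plane.

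Now consider a center, and take it as the origin. Let $a,b,c,d\in\R^3$ be the vectors of its inner, right, outer, and left edges. Put
\[
s_a=\det(d,a,b),\quad s_b=\det(a,b,c),\quad s_c=\det(b,c,d),\quad s_d=\det(c,d,a).
\]
Up to a common sign, these numbers have the signs of the four stresses. As the labeling is valid, $s_a$ and $s_c$ have the same sign as $s_b$ or $s_d$. The cap is symmetric under a half-turn, and we are free to choose the orientation of $\R^3$. So we may assume $s_a,s_b,s_c>0$. Cramer's rule gives
\[
s_c\,a+s_a\,c=s_d\,b+s_b\,d .
\]
Let $\lambda_0$ be the linear function with $\lambda_0(a)=\lambda_0(c)=1$ and a small positive value at $b$. By the identity above, $\lambda_0(d)>0$. Hence the plane $\lambda_0=1$ meets the rays of $a,b,c,d$ in four points $u,x,w,y$. Since $\det(a,b,d)=s_a$ and $\det(c,b,d)=-s_c$, the points $u$ and $w$ lie on opposite sides of the line $xy$. So the triangles $uxy$ and $wxy$ form a quadrilateral $Q$, which need not be convex. Near the origin, the surface is the boundary of the cone over $Q$.

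We draw the cap in $Q$. Let $u_1$ and $w_1$ be the midpoints of $ux$ and $wy$. Place $\alpha$ and $\beta$ at one third and two thirds of the way from $x$ to $y$. Then move $\alpha$ slightly towards $u$, and $\beta$ slightly towards $w$. All four faces of the cap are now strictly convex. In particular, the three edges at $\alpha$ positively span the plane, and so do those at $\beta$. Thus the five interior edges have negative stresses that put $\alpha$ and $\beta$ in equilibrium. These define a continuous function $\lambda$ on $Q$ that is affine on each face and has a concave crease on each interior edge. By adding a constant, we make $\lambda$ positive. We extend it to the cone over $Q$ by $\lambda(sz)=s\lambda(z)$ for $s\ge0$.

The set $\{\lambda=1\}$ is a radial image of $Q$. It consists of four convex polygons, with adjacent ones in different planes. We use it as the cap, and remove the points with $\lambda<1$ from $F,G,G',F'$. On $F$ and $G'$, the function $\lambda$ is linear. On $G$ and $F'$, it is the minimum of two different linear functions. So these four faces remain convex and have the required corners. Scaling $\lambda$ makes the cap as small as we like. No intersections arise, because the interior of the cone over $Q$ does not meet the surface near the origin.

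At this point, every flat edge belongs to a filler triangle. In the fifth step, we place the new vertices at generic points close to the centroids of their triangles. The surface stays embedded and becomes proper.
\end{proof}

\paragraph{Correctness II: Realizability implies Satisfiability.}
Consider any placement of $M$ in some $\R^d$. For each $o\in O$, we fix a coherent orientation of the faces that come from the subdivision $D$ at $o$, including the base faces.

\begin{claim}\label{clm:cubic}
The three edges at a cubic vertex have the same fold.
\end{claim}
\begin{proof}
Let $p_1,p_2,p_3$ be the neighbors of the vertex $p$, in counterclockwise order. Any two of the three faces at $p$ span the affine hull of $p,p_1,p_2,p_3$. If this is a plane, then all three edges are flat. Otherwise, the fold of $pp_i$ is given by the basis $(p,p_i,p_{i+1},p_{i+2})$. These three bases differ by even permutations.
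\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{clm:switch}
In every switch, the inner edge and both outer edges have the same fold. At least one of the four left and right edges has this fold as well.
\end{claim}
\begin{proof}
In each cap, $u,u_1,\alpha,\beta,w_1,w$ is a path of cubic vertices, and every edge of the cap has an end on this path. By Claim~\ref{clm:cubic}, the inner edge, the outer edges, and all edges of both caps have the same fold. If they are flat, then all faces in Figure~\ref{fig:switch}(b) are coplanar, so the left and right edges are flat, too.

Otherwise, the common fold is an oriented space $E$ that contains all these faces. Suppose that none of the left and right edges has fold $E$. Then each of them is flat or has fold $-E$. Fix one of the caps. Let $e$ be its left edge, and let $u'$ be the other end of the inner edge. We first show that
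\begin{equation}\label{eq:closer}
\text{$u'$ is strictly closer than $u$ to the line through $e$.}
\end{equation}

Write $f=[F]$, $g=[G]$, $f'=[F']$, and $h=[H]$. We apply rule~\eqref{eq:side} to several edges. The inner edge gives $f(x)>0$ and $g(y)>0$. The outer edge gives $f'(x)>0$. The edge $uy$ gives $h(u')>0$, and the edge $\alpha\beta$ gives $h(x)>0$ and $h(w)>0$. By our assumption, the left and right edges give $f(w)\le0$ and $g(w)\le0$.

As $F$ and $G$ are not coplanar, the points $u,u',y,x$ form an affine basis of $E$. So we can write
\[
w=\kappa\,u+a\,u'+b\,y+c\,x,\qquad \kappa+a+b+c=1 .
\]
Applying $f$ gives $f(w)=c\,f(x)$, and hence $c\le0$. Applying $g$ gives $g(w)=b\,g(y)$, and hence $b\le0$. Applying $h$ gives $h(w)=a\,h(u')+c\,h(x)$, and hence $a>0$. Moreover, $\kappa\ge1-a>-a$.

Next, we choose an affine function $\varphi$ on $E$ that vanishes on $e$, is positive on $F\setminus e$, and satisfies $\varphi(w)\le0$ and $c\,\varphi(x)\ge0$. If $e$ has fold $-E$, we take $\varphi=-f'$. If $e$ is flat, then any function with the first two properties will do. Indeed, in this case $f(w)=0$, so $c=0$, and $F'$ lies on the other side of $e$ in the plane of $F$. In both cases,
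\[
0\ \ge\ \varphi(w)\ \ge\ \kappa\,\varphi(u)+a\,\varphi(u')\ >\ a\,\bigl(\varphi(u')-\varphi(u)\bigr).
\]
On $F$, the function $\varphi$ is a positive multiple of the distance to the line through $e$. This proves~\eqref{eq:closer}.

The same argument applies to the other cap. It shows that $u$ is strictly closer than $u'$ to the line through the other left edge $e'$. Both $e$ and $e'$ are edges of the convex polygon $F$. Walk around $F$, starting from $u'$ to $u$. We meet $e$ before $e'$. Let $\theta<\theta'$ be the total angles by which we have turned when we traverse $e$ and $e'$. Both lie in $(0,2\pi)$. On the way from $u'$ to $u$, the distance to the line through $e$ changes at the rate $-\sin\theta$. It increases, so $\theta>\pi$. The distance to the line through $e'$ decreases, so $\theta'<\pi$. This contradicts $\theta<\theta'$.
\end{proof}

\begin{claim}\label{clm:equal}
If $\Phi$ is not satisfiable, then for each $o\in O$, all base edges that come from edges at $o$ have the same fold.
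\end{claim}
\begin{proof}
A truncated vertex is a cycle of cubic vertices. By Claim~\ref{clm:cubic}, all edges that leave it have the same fold. So every wire has a single fold, which it shares with the other wires at its junctions and with the incoming edges of its terminals. In particular, the two left edges of a switch have the same fold, and so do the two right edges. By Claim~\ref{clm:switch}, the folds form a valid labeling of each copy of $N$. The poles of copy $i$ carry the folds of the base edges along $R_i$ and $R_{i+1}$. These are equal by Lemma~\ref{lem:network}.
\end{proof}

So far, $P$ and $O$ were arbitrary. Now let $P$ be the torus above, and use one orientation for all of $M$. If $\Phi$ is not satisfiable, then all $32$ base edges have the same fold by Claim~\ref{clm:equal}. They are not flat in a proper placement. They are not flat in a realization either. For otherwise, the $16$ base faces would be polygons with disjoint interiors in one plane, and so their adjacency graph would be planar. But this graph is bipartite and has $32>2\cdot16-4$ edges. The following claim excludes the remaining case. Its first step is similar to Thomassen's argument that five convex faces cannot be pairwise adjacent; see~\cite{Arseneva}.

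\begin{claim}\label{clm:angles}
The base edges do not all have the same non-flat fold.
\end{claim}
\begin{proof}
Suppose that they all have fold $E$. Consider a vertex $o$ of $P$, with base faces $A_1,\dots,A_4$ and base edges $e_i=A_i\cap A_{i+1}$. Indices are taken modulo~$4$. Let $p_i$ be the end of $e_i$ that was created at $o$, and let $K=\conv(e_1\cup\dots\cup e_4)\subset E$.

The base edges of a base face are pairwise disjoint. So by~\eqref{eq:side}, the function $[A_i]$ is positive on $e_{i+1}\subset A_{i+1}$ and on $e_{i-2}\subset A_{i-1}$. Hence $K$ is three-dimensional, and the quadrilateral $Q_i=\conv(e_{i-1}\cup e_i)$ is one of its facets. These four facets form an annulus that contains all vertices of $K$. Its boundary cycle $p_1p_2p_3p_4$ thus bounds a disk in $\partial K$ without interior vertices. This disk is a quadrilateral or a union of two triangles, so its angles sum to $2\pi$. The total angle at each vertex of $K$ is less than $2\pi$. Therefore, the eight angles of $Q_1,\dots,Q_4$ at the points $p_1,\dots,p_4$ sum to less than $6\pi$. Summing over the $16$ vertices of $P$, we get less than $96\pi$.

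On the other hand, the ends of the four base edges of a base face span a convex octagon. The angles that we have summed are exactly the angles of these $16$ octagons. Their sum is $16\cdot6\pi=96\pi$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:torus}.

\subsection{Other surfaces}\label{sec:other}

\begin{lemma}\label{lem:orientable}
Theorem~\ref{thm:reduction} holds for every orientable surface $S$ of genus $g\ge1$.
\end{lemma}
\begin{proof}
The surface $S$ arises from the torus by adding $g-1$ handles and some holes. Take the base triangle of a tetrahedron. Cut the holes into its interior, and attach $g-1$ small polyhedral handles inside the tetrahedron. Triangulate the result without subdividing the three edges of the base triangle. Before the fifth step, replace one filler triangle by this fixed triangulation, and regard its triangles as filler.

In the realization from Claim~\ref{clm:yes}, before the fifth step, a sufficiently flat tetrahedron over the chosen triangle meets the surface only in that triangle. We insert an affine image of the triangulation there. This proves~i). The proof of~ii) does not use the filler and remains valid.
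\end{proof}

\begin{lemma}\label{lem:nonorientable}
Theorem~\ref{thm:reduction} holds for every non-orientable surface $S$.
\end{lemma}
\begin{proof}
First, suppose that $S$ has boundary. Then some triangulation of $S$ has a realization in $\R^3$. Choose a one-sided simple closed polygonal curve in its interior that avoids the vertices. Subdivide the triangulation so that the curve becomes a cycle $C$. Each vertex of $C$ lies in the interior of an original triangle or edge, so the surface is the graph of a function near it. This property survives a small perturbation of all vertices. We perturb them to rational points in general position, and obtain a proper realization $P$ in which the vertices of $C$ are tame. We apply the construction of Section~\ref{sec:torus} with $O$ the vertex set of $C$. Claim~\ref{clm:yes} gives~i).

Suppose that $\Phi$ is not satisfiable and that $M$ has a placement. By Claim~\ref{clm:equal}, the base edges at each $o\in O$ have a common fold with respect to the orientation chosen at $o$. Since $C$ is one-sided, the orientations at the two ends disagree on an odd number of its edges. Going around $C$, we find that the common fold equals its own opposite. So it is flat, and all base faces at vertices of $C$ lie in one plane. Two of these faces that are consecutive around a vertex of $C$ lie on opposite sides of their common edge. Hence an orientation of the plane orients the base faces coherently around every vertex of $C$, and these orientations agree along all edges of $C$. This contradicts the fact that $C$ is one-sided. So $M$ has no placement at all.

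If $S$ is closed, we apply this construction to $S$ minus an open disk, and close the boundary cycle by a cone of triangles. For~i), we place the apex in $\R^4\setminus\R^3$. The result is a realization. It is proper, because no three boundary vertices of $P$ are collinear. Property~ii) is inherited.
\end{proof}

\section{Conclusion}

For every compact surface and every dimension $d\ge3$, the realization problem for polyhedral maps is either trivial or NP-hard. Among the closed orientable surfaces, only the sphere admits an efficient characterization of the realizable maps, unless $\mathrm P=\mathrm{NP}$.

Our reduction uses faces with more than four sides. On the torus, triangles alone cannot give hardness~\cite{ABE}. We do not know whether triangles and quadrilaterals suffice, and our method says nothing about triangulations of a fixed surface of higher genus. Finally, the wires carry only discrete information, so the exact complexity remains open.

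\begin{question}
Is the realization problem for polyhedral maps on the torus in NP, or is it \ER-complete?
\end{question}

\begin{table}[htb]
\centering
\caption{Notation used in the proof of Theorem~\ref{thm:torus}.}\label{tab:glossary}
\medskip
\begin{tabular}{l|l}
term & meaning\\\hline
fold & flat, or the oriented $3$-space spanned by the two faces at an edge\\
$[A]$ & affine function that vanishes on the face $A$, see~\eqref{eq:side}\\
$N$ & network of junctions and switches that encodes $\Phi$\\
$P$, $O$ & the fixed polyhedron and the set of its vertices that are replaced\\
skeleton & the rays, the trees of the switches, and the wires\\
center, terminal & inner vertex and leaf of the tree of a switch; each $v_i$ is also a terminal\\
control point & one of six points on a wire that serve to close up the lifting\\
whisker & short segment attached to a skeleton vertex\\
$D$ & subdivision of the plane into cells and filler triangles\\
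cap & the faces $H,J,H',J'$ that replace a center\\
base face, base edge & what remains of a face or an edge of $P$\\
$M_0$, $M$ & the map after the third and after the fifth step
\end{tabular}
\end{table}

\end{document}
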